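\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}

\newcommand{\ov}{\overline}
\newcommand{\op}{\operatorname}

\title[Real characters and defect groups]{Real characters in $2$-blocks and real elements of defect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle three conjectures of H\'ethelyi, Horv\'ath and Szab\'o: the real versions of Olsson's and Eaton's conjectures, and the strong real version of Brauer's $k(B)$ conjecture.

Let $G$ be a finite group with Sylow $2$-subgroup $P$. We show that $G$ has at most $|P:\Phi(P)|$ real irreducible characters of odd degree. This is the real Olsson conjecture for principal blocks. More generally, that conjecture holds for every real weakly regular $2$-block which covers a real nilpotent block of a normal subgroup.

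For arbitrary blocks all three conjectures are false, and the failure exceeds any constant factor. For principal blocks, the real Eaton inequality is valid at height $0$ and has solvable counterexamples at every other height.
\end{abstract}

\maketitle

\section{Statement of results}

\noindent In what follows $N$ denotes a normal subgroup, and $P$ a Sylow $2$-subgroup, of a finite group $G$. All blocks are $2$-blocks, and our references for characters and blocks are \cite{I} and \cite{N}. We write $\op{Irr}(G)$ for the set of irreducible complex characters of $G$, and $\op{Irr}(G\mid\theta)$ for the set of those lying over $\theta\in\op{Irr}(N)$. A character $\chi$ is real if it equals its dual $\ov\chi$, and a block is real if it is closed under duality. An element of a group is real if it is conjugate to its inverse.

Let $B$ be a real block of $G$ with defect group $D$, and let $D=D^{(0)}\geq D^{(1)}\geq\dots$ be the derived series of $D$. For $h\geq0$, let $k_{h,rv}(B)$ be the number of real irreducible characters of height $h$ in $B$. Let $r_h(B)$ be the number of elements of $D/D^{(h+1)}$ which are real in $\op{N}_G(D)/D^{(h+1)}$. This paper is about the inequalities
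\begin{equation}\label{E:HHS}
k_{0,rv}(B)+\dots+k_{h,rv}(B)\leq r_h(B).
\end{equation}
In 2011 L. H\'ethelyi, E. Horv\'ath and E. Szab\'o \cite[Conjectures 2--4]{HHS} conjectured that \eqref{E:HHS} holds for all $h$. This is the \emph{real Eaton conjecture}. The case $h=0$ is the \emph{real Olsson conjecture}. For large $h$, the inequality bounds the number of real irreducible characters in $B$ by the number of elements of $D$ which are real in $\op{N}_G(D)$. This is the \emph{strong real $k(B)$ conjecture}.

In \cite{HHS}, \eqref{E:HHS} is proved when $D$ is cyclic, when $G=D\op{C}_G(D)$, and for the principal block when $G=\op{O}_{2',2,2'}(G)$. The last two conjectures are also proved there for symmetric groups, and checked by computer for groups of order at most $1536$, with nine orders excepted. B. Sambale \cite[Proposition 5]{S} later proved \eqref{E:HHS} for all nilpotent blocks.

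We start with the principal block $B_0$. An element which is real in $\op{N}_G(P)/P'$ is inverted by a $2$-element, and $P/P'$ is abelian. So $r_0(B_0)$ counts the solutions of $x^2=1$ in $P/P'$, and thus equals the index of the Frattini subgroup $\Phi(P)$ in $P$. Hence the real Olsson conjecture for principal blocks is a consequence of:

\begin{Theorem}\label{T:principal}
A finite group $G$ has at most $|P:\Phi(P)|$ real irreducible characters of odd degree.
\end{Theorem}

For solvable groups this can be read off from the natural correspondence of I. M. Isaacs \cite{I73}. For $\op{GL}_n(q)$ and $\op{GU}_n(q)$ with $q$ odd, it follows from \cite[Corollary F]{GKNT}. In these cases $G$ and $\op{N}_G(P)$ have equally many real irreducible characters of odd degree. In general neither number bounds the other.

{\bf Example:} The group $A_5$ has four such characters, while its Sylow $2$-normalizer $A_4$ has two. The group $\op{GL}_3(2)$ has two, while its Sylow $2$-normalizer $D_8$ has four.

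Our method is taken from R. Gow and J. Murray \cite{GM}. They scale the operators which intertwine a self-dual irreducible module with its conjugates so that these become isometries. In characteristic $2$ this determines the operators, and so the module extends to its stabilizer. In characteristic $0$ a sign remains, but an odd multiplicity is enough to fix it. This reduces Theorem \ref{T:principal} to groups which are close to simple. For those we use several known results which depend on the classification of finite simple groups, notably the McKay--Navarro conjecture for the prime $2$ \cite{RS}. The blockwise form of that conjecture would make our reduction unnecessary, but to our knowledge it is open even for principal blocks; see \cite{KMRS} and \cite{Ch}.

A block of $G$ covering a block $b$ of $N$ is called weakly regular if no block covering $b$ has larger defect. When $b$ is real, exactly one real weakly regular block covers it \cite[Theorem 4]{GM}. The next theorem concerns this block, and it returns Theorem \ref{T:principal} when $N=1$:

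\begin{Theorem}\label{T:weakly_regular}
Let $b$ be a real block of\/ $N$ and let $B$ be the real weakly regular block of\/ $G$ covering $b$. Then $B$ has a defect group $D$ such that the unique block $B_1$ of\/ $DN$ covering $b$ satisfies
\begin{itemize}
\item[(i)] $B_1$ is real and has defect group $D$.
\item[(ii)] $k_{0,rv}(B)\leq k_{0,rv}(B_1)$.
\end{itemize}
In particular, the real Olsson conjecture holds for $B$ if it holds for $B_1$.
\end{Theorem}

This yields a class of blocks which includes both the principal blocks and the real nilpotent blocks:

\begin{Corollary}\label{C:nilpotent}
The real Olsson conjecture holds for each real weakly regular block of\/ $G$ which covers a real nilpotent block of\/ $N$.
\end{Corollary}

A block covered by a real block need not be real. It need only be $G$-conjugate to its dual. In that situation the extension argument is unavailable, and the conjecture itself fails:

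\begin{Theorem}\label{T:olsson_false}
For each $m\geq1$ there is a finite group with a real block $B$ such that
$$
k_{0,rv}(B)=2\cdot8^m\quad\mbox{and}\quad r_0(B)=4^{m+1}-2^{m+1}.
$$
Moreover $B$ is weakly regular with respect to a normal subgroup of order $3$. So the real Olsson and real Eaton conjectures are false.
\end{Theorem}

For $m=1$ the group has order $4032$, the defect group is $C_4\times D_8$, and the two numbers are $16$ and $12$. A similar construction shows that Theorem \ref{T:principal} does not extend to any positive height:

\begin{Theorem}\label{T:brauer_false}
For each $m\geq2$ there is a solvable group whose principal block $B$ satisfies
$$
k_{1,rv}(B)=2\cdot8^m-2^{m+1}\quad\mbox{and}\quad r_h(B)=2\cdot4^{m+1}-2^{m+2},\quad\mbox{for all $h\geq1$.}
$$
So \eqref{E:HHS} fails for $B$ whenever $h\geq1$, and the strong real $k(B)$ conjecture is false.
\end{Theorem}

For $m=2$ the group has order $4608$ and the two numbers are $120$ and $112$. Letting $m$ grow, we see that none of the three conjectures can be repaired by replacing the bound $r_h(B)$ with $c\,r_h(B)^\alpha$, for constants $c$ and $\alpha<3/2$. The proofs of Theorems \ref{T:olsson_false} and \ref{T:brauer_false} are elementary, and do not depend on the other results.

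There is a fourth and weaker conjecture, \cite[Conjecture 1]{HHS}. It bounds the number of real irreducible characters in $B$ by the number of elements of $D$ which are real in $G$. We do not settle this conjecture, and our examples satisfy it.

\section{Clifford theory for real characters of odd relative degree}

\noindent The first step of the proof below is the normalization used in \cite[Theorem 9]{GM}. Selecting an extension by means of a determinant is a classical device of P. X. Gallagher; see \cite[Chapter 6]{I}. Real extensions of real characters of odd degree were obtained by G. Navarro and P. H. Tiep \cite[Section 2]{NT}. Here the degree of $\theta$ is arbitrary, as Theorem \ref{T:weakly_regular} requires. For related work on counting the real characters over $\theta$, see \cite{M}.

\begin{Lemma}\label{L:extension}
Let $\theta\in\op{Irr}(N)$ be real and $G$-invariant. Suppose that $\chi{\downarrow_N}=e\theta$, where $\chi\in\op{Irr}(G)$ is real and $e$ is odd. Then $\theta$ has a real extension to $G$.
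\end{Lemma}

\begin{proof}
Let $X:N\rightarrow\op{GL}(W)$ be a complex representation affording $\theta$. As $\theta$ is real, $X$ preserves a non-degenerate bilinear form $f$. By Schur's Lemma every $N$-invariant bilinear form on $W$ is a multiple of $f$. Given $g\in G$, call $Y\in\op{GL}(W)$ a \emph{$g$-isometry} if $Y$ preserves $f$ and
\begin{equation}\label{E:intertwine}
YX(n)=X(gng^{-1})Y,\quad\mbox{for all $n\in N$.}
\end{equation}
As $\theta$ is $G$-invariant, \eqref{E:intertwine} has an invertible solution $Y$, which is unique up to a scalar. The form $(u,v)\mapsto f(Yu,Yv)$ is then $N$-invariant, and so equals $\lambda f$ for some $\lambda\ne0$. Therefore there are exactly two $g$-isometries, namely $\pm\lambda^{-1/2}Y$.

We use $\chi$ to choose between them. Let $V$ be a module affording $\chi$, and let $F$ be a non-degenerate $G$-invariant bilinear form on $V$. Set $M:=\op{Hom}_N(W,V)$, a space of dimension $e$. For $\alpha,\beta\in M$ there is a scalar $\langle\alpha,\beta\rangle$ such that
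$$
F(\alpha u,\beta v)=\langle\alpha,\beta\rangle f(u,v),\quad\mbox{for all $u,v\in W$.}
$$
Evaluation is an isomorphism $M\otimes W\rightarrow V$ which identifies $\langle\,,\rangle\otimes f$ with $F$. So $\langle\,,\rangle$ is a non-degenerate bilinear form on $M$.

For a $g$-isometry $Y$, define $Z(g,Y)\in\op{GL}(M)$ by $\alpha\mapsto g\alpha Y^{-1}$. Here \eqref{E:intertwine} ensures that $g\alpha Y^{-1}\in M$. As $g$ preserves $F$ and $Y$ preserves $f$, the map $Z(g,Y)$ preserves $\langle\,,\rangle$. So its determinant is $\pm1$. Also $Z(g,-Y)=-Z(g,Y)$ and $e$ is odd. Thus there is a unique $g$-isometry $Y(g)$ with $\det Z(g,Y(g))=1$.

For $g,h\in G$, the product $Y(g)Y(h)$ is a $gh$-isometry, and
$$
Z(gh,Y(g)Y(h))=Z(g,Y(g))\,Z(h,Y(h))
$$
has determinant $1$. So $Y(gh)=Y(g)Y(h)$, by uniqueness. For $n\in N$, the map $X(n)$ is an $n$-isometry and $Z(n,X(n))$ is the identity. So $Y(n)=X(n)$. Hence $g\mapsto Y(g)$ is a representation of $G$ extending $X$. It preserves $f$, so its character is real.
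\end{proof}

Let $\nu(G)$ be the number of real irreducible characters of $G$ of odd degree. If $G$ is a $2$-group, these are the homomorphisms $G\rightarrow\{\pm1\}$, and so $\nu(G)=|G:\Phi(G)|$. For $\theta\in\op{Irr}(N)$, let $\nu(G\mid\theta)$ be the number of real $\chi\in\op{Irr}(G\mid\theta)$ whose relative degree $\chi(1)/\theta(1)$ is odd.

\begin{Lemma}\label{L:count}
Let $\theta\in\op{Irr}(N)$ have stabilizer $T$ in $G$. If\/ $|G:T|$ is odd and $\theta$ has a real extension to $T$, then $\nu(G\mid\theta)=\nu(T/N)$. Otherwise $\nu(G\mid\theta)=0$.
\end{Lemma}

\begin{proof}
Induction is a bijection $\op{Irr}(T\mid\theta)\rightarrow\op{Irr}(G\mid\theta)$ which multiplies relative degrees by $|G:T|$. So we may assume that $|G:T|$ is odd. If a real irreducible character of $G$ lies over $\theta$, then duality permutes the $G$-conjugates of $\theta$. Their number is odd, so one of them is real, and then all are. So we may also assume that $\theta$ is real.

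Now duality acts on both $\op{Irr}(T\mid\theta)$ and $\op{Irr}(G\mid\theta)$, and it commutes with induction. Thus $\nu(G\mid\theta)=\nu(T\mid\theta)$. By Lemma \ref{L:extension}, this number is $0$ unless $\theta$ has a real extension $\hat\theta$ to $T$. When $\hat\theta$ exists, Gallagher's theorem \cite[(6.17)]{I} states that $\beta\mapsto\beta\hat\theta$ is a bijection $\op{Irr}(T/N)\rightarrow\op{Irr}(T\mid\theta)$. This bijection commutes with duality, and $\beta\hat\theta$ has relative degree $\beta(1)$. So $\nu(T\mid\theta)=\nu(T/N)$.
\end{proof}

Let $\mathcal S$ be a $G$-stable subset of $\op{Irr}(N)$ and let $N\leq H\leq G$. We write $\nu(H\mid\mathcal S)$ for the number of real irreducible characters of $H$ which lie over a member of $\mathcal S$ and have odd relative degree.

\begin{Proposition}\label{P:reduction}
Suppose that $\nu(T/N)\leq\nu(PN/N)$ for all subgroups $T$ with $PN\leq T\leq G$. Then $\nu(G\mid\mathcal S)\leq\nu(PN\mid\mathcal S)$, for each $G$-stable subset $\mathcal S$ of\/ $\op{Irr}(N)$. In particular $\nu(G)\leq\nu(PN)$.
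\end{Proposition}

\begin{proof}
Let $\mathcal S_0$ consist of the members of $\mathcal S$ which have a real extension to $PN$. As $PN/N$ is a $2$-group, Lemma \ref{L:count} applied to $PN$ gives
$$
\nu(PN\mid\mathcal S)=|\mathcal S_0|\,\nu(PN/N).
$$
On the other hand, $\nu(G\mid\mathcal S)$ is the sum of the numbers $\nu(G\mid\theta)$, with one $\theta$ taken from each $G$-orbit in $\mathcal S$. Consider an orbit whose contribution is not zero. By Lemma \ref{L:count} it has odd length, so we can choose $\theta$ such that its stabilizer $T$ contains $P$. The same lemma shows that $\theta$ has a real extension to $T$, whence $\theta\in\mathcal S_0$, and that the contribution is $\nu(T/N)$. So at most $|\mathcal S_0|$ orbits contribute, and each contributes at most $\nu(PN/N)$.

For the last statement, take $\mathcal S$ to be the set of all irreducible characters of $N$ of odd degree.
\end{proof}

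\section{Real irreducible characters of odd degree}

\noindent Let $\zeta$ be a primitive $|G|$-th root of unity. Let $\mathcal H_0$ be the group of automorphisms of ${\mathbb Q}(\zeta)$ which fix all roots of unity of odd order. Let $\sigma$ be the automorphism which squares the roots of unity of odd order and fixes those of $2$-power order. Set $\mathcal H:=\mathcal H_0\langle\sigma\rangle$. We need five known results.

\begin{itemize}
\item[(a)] If $\chi\in\op{Irr}(G)$ has odd degree, then either $\chi$ is fixed by $\mathcal H_0$, or its field of values contains $\sqrt{-1}$. This is due to Isaacs, Liebeck, Navarro and Tiep \cite{ILNT}.
\item[(b)] There is an $\mathcal H$-equivariant bijection between the irreducible characters of odd degree of $G$ and those of $\op{N}_G(P)$. This is due to Ruhstorfer and Schaeffer Fry \cite[Corollary B]{RS}.
\item[(c)] If the principal block of $\op{N}_G(P)$ has just one irreducible Brauer character, then $\sigma$ fixes each irreducible character of odd degree in the principal block of $G$. This is part of the main theorem of Schaeffer Fry and Taylor \cite{ST}.
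\item[(d)] Let $Q$ be a Sylow $2$-subgroup of a non-abelian finite simple group $S$. Then either $\op{C}_S(Q)\leq Q$, or $\op{N}_S(Q)$ is the direct product of $Q$ and an abelian group of odd order. Indeed, by Kondrat'ev and Mazurov \cite{KM}, the first alternative holds unless $S$ is $\op{PSL}_n(q)$, $\op{PSU}_n(q)$, $E_6(q)$ or ${}^2E_6(q)$, with $q$ odd and $n\geq3$. By Kondrat'ev \cite{K}, the second holds for these groups.
\item[(e)] If a group $K$ of odd order acts faithfully on an elementary abelian $2$-group $V$, then $V\rtimes K$ has at most $|V|$ irreducible characters. This is the odd order case \cite{G} of the $k(GV)$ theorem \cite{GMRS}.
\end{itemize}

We also recall why a real $\chi\in\op{Irr}(G)$ of odd degree belongs to the principal block. The non-real irreducible Brauer constituents of $\chi$ occur in dual pairs. So $\chi$ has a real irreducible Brauer constituent of odd degree, and this is trivial by Fong's Lemma \cite[Lemma 7]{GM}.

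\begin{proof}[Proof of Theorem \ref{T:principal}]
We prove that $\nu(G)\leq\nu(P)$ by induction on $|G|$. We may assume that $G\ne1$. Take $N$ to be a minimal normal subgroup of $G$. If $PN\leq T\leq G$, then $PN/N$ is a Sylow $2$-subgroup of $T/N$, and so $\nu(T/N)\leq\nu(PN/N)$ by induction. Proposition \ref{P:reduction} now gives $\nu(G)\leq\nu(PN)$. Using induction again, we may assume that $G=PN$.

If $N$ is a $2$-group, then $G=P$ and there is nothing to prove. If $|N|$ is odd, then the trivial character is the only real irreducible character of $N$. So $\nu(G)=\nu(G/N)=\nu(P)$, by Lemma \ref{L:count}. We are left with $N=S_1\times\dots\times S_t$, where the $S_i$ are isomorphic non-abelian simple groups. Set $Q_i:=P\cap S_i$ and $Q:=P\cap N=Q_1\times\dots\times Q_t$.

By the Schur--Zassenhaus theorem $\op{N}_G(P)=P\rtimes K$, where $|K|$ is odd. As $G/N$ is a $2$-group, $K\leq N$. Also $K$ normalizes $Q$. So
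$$
K\leq\op{N}_N(Q)=\op{N}_{S_1}(Q_1)\times\dots\times\op{N}_{S_t}(Q_t).
$$
Set $V:=P/\Phi(P)$.

Let $\chi\in\op{Irr}(G)$ be real of odd degree, and let $\chi^*\in\op{Irr}(\op{N}_G(P))$ correspond to $\chi$ under a bijection as in (b). By (a), $\mathcal H_0$ fixes $\chi$, and hence it fixes $\chi^*$. So $\chi^*$ takes rational values on $P$. As $\chi^*(1)$ is odd, the distinct irreducible constituents of $\chi^*{\downarrow_P}$ are linear and form a $K$-orbit of odd length. Duality preserves this orbit. So one constituent is real, and then all are. It follows that $\Phi(P)\leq\ker(\chi^*)$. Thus $\chi\mapsto\chi^*$ maps the real irreducible characters of $G$ of odd degree injectively into $\op{Irr}(V\rtimes K)$.

Suppose first that $\op{C}_{S_1}(Q_1)\leq Q_1$. Then $\op{C}_K(P)\leq\op{C}_N(Q)\leq Q$, and so $\op{C}_K(P)=1$. As $|K|$ is odd, $K$ acts faithfully on $V$. So $\nu(G)\leq|V|$, by (e).

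Otherwise (d) shows that $\op{N}_N(Q)=Q\times C$, where $C$ is abelian of odd order. Then $K\leq C$, and $P$ normalizes $C$. So $[K,P]\leq C\cap P=1$. This means that $\op{N}_G(P)=P\times K$, with $K$ abelian. In particular the trivial character is the only irreducible Brauer character in the principal block of $\op{N}_G(P)$. Our character $\chi$ lies in the principal block of $G$. So $\sigma$ fixes $\chi$, by (c), and hence $\sigma$ fixes $\chi^*$. Write $\chi^*=\lambda\times\mu$, where $\lambda\in\op{Irr}(V)$ and $\mu$ is a linear character of $K$. Then $\mu=\mu^\sigma=\mu^2$, and so $\mu$ is trivial. This leaves at most $|V|$ possibilities for $\chi^*$, and again $\nu(G)\leq|V|$.
\end{proof}

\section{Real characters of height zero in weakly regular $2$-blocks}

\noindent Theorem \ref{T:principal} shows that the hypothesis of Proposition \ref{P:reduction} is always satisfied. We now apply that proposition to the characters of height $0$ in a block of $N$. We use a theorem of Fong \cite[(9.17)]{N}: if a weakly regular block with defect group $D$ covers a $G$-invariant block $b$ of $N$, then $|G:DN|$ is odd and $D\cap N$ is a defect group of $b$.

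\begin{proof}[Proof of Theorem \ref{T:weakly_regular}]
Let $T$ be the stabilizer of $b$ in $G$. By the Fong--Reynolds theorem \cite[(9.14)]{N}, induction is a height preserving bijection from the irreducible characters of $T$ lying over $b$ to those of $G$ lying over $b$. It induces a bijection on the blocks covering $b$, and a defect group of such a block of $T$ is a defect group of the corresponding block of $G$. As $b$ is real, both bijections commute with duality. So in proving (i) and (ii) we may assume that $b$ is $G$-invariant.

Let $D\leq P$ be a defect group of $B$. By Fong's theorem, $DN=PN$ and $D\cap N$ is a defect group of $b$. As $DN/N$ is a $2$-group, there is a unique block $B_1$ of $DN$ covering $b$ \cite[(9.6)]{N}. Uniqueness implies that $B_1$ is real and weakly regular, and that its block idempotent is the block idempotent $e_b$ of $b$. Fong's theorem applied to $B_1$ shows that its defect groups have order $|DN:N|\,|D\cap N|=|D|$. Working in characteristic $2$, we have $e_Be_b=e_B$, and the Brauer homomorphism $\op{Br}_D$ does not annihilate $e_B$. So $\op{Br}_D(e_b)\ne0$, and $D$ is contained in a defect group of $B_1$. This proves (i).

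Let $\mathcal S$ be the set of irreducible characters of height $0$ in $b$. Writing $n_2$ for the $2$-part of an integer $n$, we have
$$
|G:D|_2=|DN:D|_2=|N:D\cap N|_2.
$$
So an irreducible character in $B$ or in $B_1$ has height $0$ if and only if it lies over a member of $\mathcal S$ and has odd relative degree. As $B_1$ is the only block of $DN$ covering $b$, we get $k_{0,rv}(B_1)=\nu(PN\mid\mathcal S)$.

Next let $\chi$ be one of the characters counted by $\nu(G\mid\mathcal S)$. Its block is real and covers $b$. As $\chi(1)_2=|G:D|_2$, the defect of this block is at least that of $B$. So the block is weakly regular, and it equals $B$ by \cite[Theorem 4]{GM}. Thus $k_{0,rv}(B)=\nu(G\mid\mathcal S)$. Now (ii) follows from Theorem \ref{T:principal} and Proposition \ref{P:reduction}.

Finally $r_0(B_1)\leq r_0(B)$, because $\op{N}_{DN}(D)\leq\op{N}_G(D)$. This gives the last assertion.
\end{proof}

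\begin{proof}[Proof of Corollary \ref{C:nilpotent}]
We keep the notation of Theorem \ref{T:weakly_regular}, with $b$ nilpotent. A block which covers a nilpotent block of a normal subgroup of $2$-power index is itself nilpotent \cite{C}. So $B_1$ is nilpotent, and $k_{0,rv}(B_1)\leq r_0(B_1)$ by \cite[Proposition 5]{S}. The result now follows from Theorem \ref{T:weakly_regular}.
\end{proof}

\section{Characters which are conjugate to their duals}

\noindent Call an automorphism $t$ of a finite group $H$ \emph{dualizing} if $t^2=1$ and $\theta^t=\ov\theta$, for all $\theta\in\op{Irr}(H)$. The second condition says that $x^t$ is conjugate to $x^{-1}$, for all $x\in H$. Inversion is a dualizing automorphism of each abelian group. Dualizing automorphisms of several groups combine to give one of their direct product.

Suppose that $|G:N|=2$, and that some element of $G\backslash N$ induces a dualizing automorphism of $N$. Then each non-real $\theta\in\op{Irr}(N)$ has $G$-orbit $\{\theta,\ov\theta\}$. So $\theta{\uparrow^G}=\ov\theta{\uparrow^G}$ is irreducible and real. In this way $G$ acquires many real characters. Both of our constructions use a dualizing automorphism which nevertheless inverts few elements of the relevant $2$-group. In each, $A$ is a cyclic group of order $2^{m+1}$. The first also uses an inverted factor of order $3$ to produce a real non-principal block, as in \cite[Section 3]{S}.

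\begin{proof}[Proof of Theorem \ref{T:olsson_false}]
Let $L=\op{GL}_3(2)$, and let $Q\cong D_8$ be its subgroup of upper unitriangular matrices. Then $Q$ is a self-normalizing Sylow $2$-subgroup of $L$. The irreducible characters of $L$ have degrees $1,3,3,6,7,8$. Let $J$ be the antidiagonal permutation matrix, and define
$$
x^t:=J(x^{-1})^{\mathsf T}J,\quad\mbox{for all $x\in L$.}
$$
A square matrix is similar to its transpose. So $t$ is a dualizing automorphism of $L$. It interchanges the generators $1+E_{12}$ and $1+E_{23}$ of $Q$. So it normalizes $Q$, and fixes exactly two of the four elements of $Q/Q'$.

Let $C$ be a group of order $3$, and set
$$
N:=C\times A\times L^m,\qquad G:=N\rtimes\langle t\rangle,\qquad D:=A\times Q^m.
$$
Here the involution $t$ inverts $C\times A$ and acts as above on each copy of $L$. So $t$ is dualizing on $N$.

As $D$ is a self-normalizing Sylow $2$-subgroup of $A\times L^m$, Brauer's first main theorem shows that the principal block $b_0$ of $A\times L^m$ is its only block of maximal defect. So $b_0$ contains all $2^{m+1}\cdot4^m$ irreducible characters of odd degree of this group. Fix a non-trivial $\omega\in\op{Irr}(C)$. The characters $\omega\times\psi$, for $\psi\in\op{Irr}(b_0)$, form a block $b$ of $N$ with defect group $D$. None of them is real.

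The stabilizer of $b$ in $G$ is $N$. So by the Fong--Reynolds theorem, induction is a height preserving bijection from $\op{Irr}(b)$ to $\op{Irr}(B)$, where $B$ is a block of $G$ with defect group $D$. By the remarks above, every irreducible character in $B$ is real. Therefore
$$
k_{0,rv}(B)=2^{m+1}\cdot4^m=2\cdot8^m.
$$
Also $B$ covers the block $\{\omega\}$ of $C$, and $D$ is a Sylow $2$-subgroup of the stabilizer $N$ of $\omega$. So $B$ is weakly regular with respect to $C$.

Now $\op{N}_G(D)=(C\times D)\langle t\rangle$, and $C\times D$ acts trivially on $D/D'=A\times(Q/Q')^m$. So $x\in D/D'$ is real in $\op{N}_G(D)/D'$ if and only if $x^2=1$ or $x^t=x^{-1}$. The first equation has $2\cdot4^m$ solutions and the second has $2^{m+1}\cdot2^m$. They have $2\cdot2^m$ solutions in common. Thus $r_0(B)=4^{m+1}-2^{m+1}$, which is less than $2\cdot8^m$.
\end{proof}

{\bf Remark:} The block $\{\omega\}$ has defect zero, and so is nilpotent. It is $G$-conjugate to its dual but it is not real. So the reality of the covered block cannot be omitted from Corollary \ref{C:nilpotent}.

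For a principal block the defect group is not contained in $N$, so we must also control the real elements outside $N$. We do this by letting the dualizing automorphism be induced by an element of order $4$.

\begin{proof}[Proof of Theorem \ref{T:brauer_false}]
This time let $L$ be the alternating group $A_4$, and let $V$ be its normal four-group. The real irreducible characters of $L$ have degrees $1$ and $3$, and the other two are linear. Conjugation by a transposition is a dualizing automorphism of $L$ which fixes exactly two elements of $V$. Set
$$
G:=(A\times L^m)\rtimes\langle\tau\rangle,
$$
where $\tau$ has order $4$, inverts $A$, and acts as this transposition on each copy of $L$. Then $G$ is solvable and $\tau^2$ is central in $G$. Set
$$
N:=\langle\tau^2\rangle\times A\times L^m,\qquad R:=\langle\tau^2\rangle\times A\times V^m,\qquad P:=R\langle\tau\rangle.
$$
So $|G:N|=2$, the element $\tau$ induces a dualizing automorphism of $N$, and $P$ is a Sylow $2$-subgroup of $G$.

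The group $G/R$ acts faithfully on $V^m$. So $R$ is a normal $2$-subgroup of $G$ with $\op{C}_G(R)=R$. In characteristic $2$, each block idempotent of $G$ is supported on the elements of odd order in $\op{C}_G(R)$. Hence the principal block $B$ is the only block of $G$.

There are $2\cdot2^{m+1}\cdot4^m$ irreducible characters of $N$, all of odd degree, and $2\cdot2\cdot2^m$ of them are real. The real ones are $G$-invariant, so the irreducible characters of $G$ lying over them have odd degree. The others induce in pairs to real irreducible characters of $G$ of height $1$. Therefore
$$
k_{1,rv}(B)=\tfrac12(4\cdot8^m-2^{m+2})=2\cdot8^m-2^{m+1}.
$$

As $R$ is abelian of index $2$ in $P$, we have $P^{(2)}=1$. An element which is real in $\op{N}_G(P)$ is inverted by a $2$-element of $\op{N}_G(P)$, and each such $2$-element lies in $P$. So for $h\geq1$, $r_h(B)$ is the number of real elements of the group $P$. The elements of $P\backslash R$ map to generators of the cyclic group $G/(A\times L^m)$ of order $4$. So none of them is real. An element $x\in R$ is real in $P$ if and only if $x^2=1$ or $x^\tau=x^{-1}$. The first equation has $2\cdot2\cdot4^m$ solutions and the second has $2\cdot2^{m+1}\cdot2^m$. They have $2\cdot2\cdot2^m$ solutions in common. Thus $r_h(B)=2\cdot4^{m+1}-2^{m+2}$. We conclude that
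$$
k_{1,rv}(B)-r_h(B)=2\cdot4^m(2^m-4)+2^{m+1},
$$
which is positive for $m\geq2$.
\end{proof}

\begin{thebibliography}{GMRS}

\bibitem[C]{C} M. Cabanes, Extensions of $p$-groups and construction of characters, \emph{Comm. Algebra} {\bf 15} (1987), 1297--1311.

\bibitem[Ch]{Ch} S. Chen, A reduction theorem for the Alperin--McKay--Navarro conjecture, arXiv:2609.33507.

\bibitem[GKNT]{GKNT} E. Giannelli, A. Kleshchev, G. Navarro, P. H. Tiep, Restriction of odd degree characters and natural correspondences, \emph{Int. Math. Res. Not.} (2017), 6089--6118.

\bibitem[G]{G} D. Gluck, On the $k(GV)$ problem, \emph{J. Algebra} {\bf 89} (1984), 46--55.

\bibitem[GMRS]{GMRS} D. Gluck, K. Magaard, U. Riese, P. Schmid, The solution of the $k(GV)$-problem, \emph{J. Algebra} {\bf 279} (2004), 694--719.

\bibitem[GM]{GM} R. Gow, J. Murray, Self-dual modules in characteristic two and normal subgroups, \emph{J. Algebra} {\bf 570} (2021), 119--139. Numbering as in arXiv:2007.02636.

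\bibitem[HHS]{HHS} L. H\'ethelyi, E. Horv\'ath, E. Szab\'o, Real characters in blocks, \emph{Osaka J. Math.} {\bf 49} (2012), 613--623. Numbering as in arXiv:1103.3171.

\bibitem[I73]{I73} I. M. Isaacs, Characters of solvable and symplectic groups, \emph{Amer. J. Math.} {\bf 95} (1973), 594--635.

\bibitem[I]{I} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, New York, 1976.

\bibitem[ILNT]{ILNT} I. M. Isaacs, M. W. Liebeck, G. Navarro, P. H. Tiep, Fields of values of odd-degree irreducible characters, \emph{Adv. Math.} {\bf 354} (2019), 106757.

\bibitem[KMRS]{KMRS} E. Ketchum, J. M. Mart\'inez, N. Rizo, A. A. Schaeffer Fry, Galois action on the principal block and generation of Sylow $3$-subgroups, arXiv:2602.14366.

\bibitem[K]{K} A. S. Kondrat'ev, Normalizers of the Sylow $2$-subgroups in finite simple groups, \emph{Math. Notes} {\bf 78} (2005), 338--346.

\bibitem[KM]{KM} A. S. Kondrat'ev, V. D. Mazurov, $2$-Signalizers of finite simple groups, \emph{Algebra and Logic} {\bf 42} (2003), 333--348.

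\bibitem[M]{M} J. Murray, Counting real characters after Gallagher, \emph{J. Algebra} {\bf 632} (2023), 273--285.

\bibitem[N]{N} G. Navarro, \emph{Characters and Blocks of Finite Groups}, London Math. Soc. Lecture Note Series 250, Cambridge University Press, 1998.

\bibitem[NT]{NT} G. Navarro, P. H. Tiep, Rational irreducible characters and rational conjugacy classes in finite groups, \emph{Trans. Amer. Math. Soc.} {\bf 360} (2008), 2443--2465.

\bibitem[RS]{RS} L. Ruhstorfer, A. A. Schaeffer Fry, The McKay--Navarro conjecture for the prime $2$, \emph{Adv. Math.} (2025); arXiv:2211.14237.

\bibitem[S]{S} B. Sambale, Real characters in nilpotent blocks, \emph{Vietnam J. Math.} {\bf 52} (2024), 421--433. Numbering as in arXiv:2301.13440.

\bibitem[ST]{ST} A. A. Schaeffer Fry, J. Taylor, Principal $2$-blocks and Sylow $2$-subgroups, \emph{Bull. London Math. Soc.} {\bf 50} (2018), 733--744.

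\end{thebibliography}

\end{document}
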